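\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\ssa}{\mathsf{SSA}}
\newcommand{\mst}{\mathrm{MST}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\me}{\mathcal{E}}

\title{From Sparse to Light Spanners:\\ A Short Proof via Unweighted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Solomon proved that, in any graph class, a fast algorithm for \emph{sparse} spanners of nearly unweighted cluster graphs yields a fast algorithm for \emph{light} spanners. We give a short, self-contained proof of their theorem. The construction maintains unweighted trees and pays for the spanner by counting their edges. One elementary lemma on trees replaces the five-step clustering procedure and its case analysis.

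The bounds also improve slightly. Suppose that the sparse spanner algorithm keeps $\chi$ edges per cluster and spends time $\tau$ per edge, and let $\alpha$ be the inverse-Ackermann function.
\begin{itemize}
\item The lightness is $O((\chi+1)\eps^{-3}\log\frac1\eps)$, instead of $O((\chi\eps^{-3}+\eps^{-4})\log\frac1\eps)$.
\item The running time on a graph with $n$ vertices and $m$ edges is $O(m(\tau+\alpha(m,n)\eps^{-1}\log\frac1\eps+\eps^{-2}))$, instead of $O(m(\tau+\alpha(m,n)+\eps^{-1})\eps^{-1}\log\frac1\eps)$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E,w)$ be a connected graph with $n$ vertices, $m$ edges and positive edge weights. A \emph{$t$-spanner} of $G$ is a spanning subgraph $H$ in which every distance is at most $t$ times the corresponding distance in $G$~\cite{PS89}; the factor $t$ is the \emph{stretch}. The cost of $H$ is measured by its \emph{sparsity} $|E(H)|/(n-1)$ or by its \emph{lightness} $w(H)/w(\mst)$, where $\mst$ is a minimum spanning tree of $G$. Lightness is the harder of the two to control. Treating each scale of edge weights separately loses a logarithmic factor, and avoiding this loss requires an argument that ties the scales together.

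\paragraph{Hierarchical clustering}
Chechik and Wulff-Nilsen~\cite{CW16} found such an argument for general graphs. They attached a potential to a hierarchy of clusters, and obtained $(2k-1)(1+\eps)$-spanners of lightness $O_\eps(n^{1/k})$. Borradaile, Le and Wulff-Nilsen carried the method over to stretch $1+\eps$, in minor-free graphs~\cite{BLW17} and in doubling metrics~\cite{BLW19}.

\paragraph{The unified framework}
Le and Solomon~\cite[Theorem~1.7]{LS21} turned the method into a near-linear time reduction from light spanners to sparse spanners, valid in every graph class. Among its consequences is the first $O(n\log n)$-time construction of Euclidean spanners of constant lightness in the algebraic computation tree (ACT) model. The proof~\cite[Sections~4 and~6]{LS21} is long. It works in cluster graphs with weights on both nodes and edges, and the potential of a cluster is its ``augmented diameter''. Clusters are formed in five steps, nodes are divided into three types, and a corrected change in potential is estimated separately for each kind of cluster. A degenerate case needs its own charging argument.

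\paragraph{Later work}
The companion paper~\cite{LS21b} sharpens the dependence on $\eps$ and gives up the running time. The follow-up~\cite{LS22} adds a sparsity guarantee in general graphs. Both build their light spanners on the same clustering machinery. Bodwin~\cite{Bod25} gave a different proof of the lightness bound $O(n^{1/k}/\eps)$ by counting paths in the greedy spanner. His argument concerns general graphs, and provides neither the reduction nor a near-linear time algorithm. Recent work on dynamic light spanners~\cite{BCF26} uses~\cite{BLW19} as a black box. We know of no proof of the reduction that avoids the original machinery.

\begin{question}\label{q:main}
Does the fast reduction from light spanners to sparse spanners have a short and elementary proof?
\end{question}

\subsection{Our Contribution}

We answer Question~\ref{q:main} affirmatively, with no loss in stretch, lightness or running time. To state the result we recall the interface of~\cite{LS21}. Fix $t\ge1$, a constant $\gamma\ge 1$, and $L>0$. Let $H_{<L}$ be a spanning subgraph of $G$ such that $d_{H_{<L}}(u,v)\le t(1+\gamma\eps)w(u,v)$ for all edges $(u,v)$ of weight less than $L$.

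\begin{definition}[Cluster graph~\cite{LS21}]\label{def:cluster}
A graph $\mg=(\mv,\me)$ is an \emph{$(L,\eps,\beta)$-cluster graph} with respect to $H_{<L}$ if:
\begin{enumerate}[noitemsep]
\item its nodes are pairwise disjoint subsets of $V$, called \emph{clusters};
\item each of its edges stands for an edge of $G$ between the two clusters, called its \emph{source};
\item all source edges have weight in $[L,(1+\eps)L)$;
\item every cluster induces a subgraph of $H_{<L}$ of diameter at most $\beta\eps L$.
\end{enumerate}
\end{definition}

We identify an edge of $\mg$ with its source. The source of an edge, and a representative vertex of a cluster, must be available in constant time. The reduction has access to the following \emph{sparse spanner algorithm}.

\begin{tcolorbox}
$\ssa$: On an $(L,\eps,\beta)$-cluster graph with $n'$ nodes and $m'$ edges, it returns a set $\me'\subseteq\me$ with two properties.
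\begin{enumerate}[noitemsep]
\item \textbf{(Sparsity)} $|\me'|\le\chi n'$.
\item \textbf{(Stretch)} Every $(u,v)\in\me$ satisfies $d_{H_{<L}\cup\me'}(u,v)\le t(1+s(\beta)\eps)w(u,v)$, where $s(\beta)\ge0$ depends only on $\beta$.
\end{enumerate}
It runs in time $O((m'+n')\tau(m',n'))$, for a non-decreasing function $\tau$.
\end{tcolorbox}

\begin{theorem}\label{thm:main}
Let $t\ge1$ and $0<\eps\le1/7$. Suppose that an $\ssa$ is available for the cluster graphs of all graphs in a class $\mathcal F$. Then for every $G\in\mathcal F$ one can construct a spanner with stretch $t(1+(s(4)+10)\eps)$ and lightness $O((\chi+1)\eps^{-3}\log(1/\eps))$, in time
\[
O\Big(m\big(\tau(m,n)+\alpha(m,n)\,\eps^{-1}\log(1/\eps)+\eps^{-2}\big)\Big).
\]
\end{theorem}

This implies Theorem~1.7 of~\cite{LS21}, which for sufficiently small $\eps$ gives stretch $t(1+(s(O(1))+O(1))\eps)$, lightness $O((\chi\eps^{-3}+\eps^{-4})\log(1/\eps))$ and time $O(m\eps^{-1}(\alpha(m,n)+\tau(m,n)+\eps^{-1})\log(1/\eps))$.

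\begin{remark}\label{rem:model}
(1) The reduction is deterministic. It calls the $\ssa$ only on simple graphs, with $\beta=4$ and $\gamma=s(4)+10$.

(2) As in~\cite{LS21}, the edges are first distributed into weight classes. That paper takes this step to cost linear time; we implement it with the floor function and a table. In the ACT model, which lacks these operations, binary search does it at an additional cost of $O(m\log(\eps^{-1}\log m))$. All other steps need only arithmetic, comparisons and pointers.
\end{remark}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}

We process the edges in classes of nearly equal weight. For the class of weight about $L$, we describe the current spanner by an \emph{unweighted} tree $T$, called a \emph{skeleton}. Its nodes are clusters, possibly empty, and each of its edges stands for a length $\rho=\eps L$. The potential is $\rho$ times the number of edges of $T$.

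Let $\ell$ be an integer slightly larger than $1/\eps$. An edge of the class whose ends are fewer than $\ell$ hops apart in $T$ already has small stretch. The other edges are passed to the $\ssa$. If they touch a set $A$ of nodes, the $\ssa$ adds weight about $\chi|A|\ell\rho$. To pay for this we remove $\Omega(|A|/\ell)$ edges from $T$. If $T$ has that many leaves, we contract the leaf edges. Otherwise most nodes of $A$ lie in the middle of long unbranched paths. At such a node we can insert one of its edges into the tree, as a path of $\ell-1$ hops, and dispose of $\ell$ hops of an unbranched path in return. Finally we pass to the scale $\ell\rho$ by keeping every $\ell$-th layer of edges. With the best offset, this does not increase the potential.

The simplification comes from letting the tree change. In earlier proofs the tree consists of $\mst$ edges, and savings appear only through the diameters of new clusters. The clusters must then be shaped with care, and their diameters tracked up to lower-order terms. Here a saving is a deleted tree edge. Clusters need no lower bound on their size or diameter, and no diameter is ever computed.

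\paragraph{Sources of the ideas}
Weight classes and clusters along the $\mst$ go back at least to~\cite{CDNS92}. Subdividing the $\mst$ and telescoping a potential are as in~\cite{CW16}. The two sources of savings, branching nodes and edges between long paths, appear in~\cite{CW16,BLW17,LS21}. From~\cite{LS21} we keep the outer loop: interleaved hierarchies, the wholesale addition of very light edges, and \textsc{Union-Find} on the original vertices. Choosing the best offset is Baker's shifting technique~\cite{Bak94}. Paying for an edge by the amount that it shortens a maintained structure recalls the planar argument of Alth\"ofer et al.~\cite{ADDJS93}. The new ingredients are the skeleton (Definition~\ref{def:skeleton}) and the tree lemma (Lemma~\ref{lem:tree}).

\section{Preliminaries}\label{sec:prelim}

We write $W=w(\mst)$, and assume $n\geq 2$. By the triangle inequality, it suffices to bound the stretch between the endpoints of each edge of $G$.

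The auxiliary trees are unweighted, and their vertices are called \emph{nodes}. For such a tree $T$, we write $|T|$ for its number of \emph{edges}, $T[x,y]$ for the path between nodes $x$ and $y$, and $d_T(x,y)=|T[x,y]|$. If $T'$ is obtained from $T$ by contracting edges, and $x',y'$ are the images of $x,y$, then $T[x,y]$ is mapped onto $T'[x',y']$. In particular, $d_{T'}(x',y')$ is the number of uncontracted edges of $T[x,y]$.

The proof of Theorem~\ref{thm:main} uses two outside results, both only for the running time. A minimum spanning tree can be computed deterministically in $O(m\alpha(m,n))$ time~\cite{Cha00}. A sequence of $O(m)$ \textsc{Union} and \textsc{Find} operations on $n\le m+1$ elements takes $O(m\alpha(m,n))$ time~\cite{Tar75}.

\section{Applications of the Framework}\label{sec:apps}

We briefly recall how Theorem~\ref{thm:main} is used; later sections do not depend on this one. The results are due to~\cite{LS21}, as are the implementations of the $\ssa$, except that we use a packing argument in place of cones. Here $\eps$ and the dimension $d$ are fixed, and $\eps$ is rescaled by a constant at the end.

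\paragraph{Euclidean spaces and unit disk graphs}
Let $G$ be a $(1+\eps)$-spanner of a point set in $\mathbb R^d$, or of its unit ball graph. Take $t=1$ and $\eps\le\min\{1/7,1/\gamma\}$. For each cluster $C$, scan the edges $(u,v)\in\me$ with $u\in C$. Keep $(u,v)$ unless an edge $(u',v')$ already kept for $C$, with $u'\in C$, has $\|v-v'\|\le\eps L$. The far ends of the kept edges are $\eps L$-separated and lie in a ball of radius $O(L)$, so $\chi,\tau=O(\eps^{-d})$.

If $(u,v)$ is skipped, then $d_G(v,v')\le(1+\eps)\eps L<L$; for unit ball graphs this uses $L\le1$. Hence $d_{H_{<L}}(v,v')\le4\eps L$, and the route through $u'$ and $v'$ gives $s(\beta)=\beta+5$.

A Euclidean $(1+\eps)$-spanner of constant degree can be built in $O(n\log n)$ time in the ACT model~\cite[Chapter~10]{NS07}. Applying Theorem~\ref{thm:main} and Remark~\ref{rem:model} to it gives constant degree and constant lightness in $O(n\log n)$ time in that model. In the same way, the $O(n\log n)$-time construction of $(1+\eps)$-spanners with $O(n)$ edges for unit disk graphs in the plane~\cite{FK12} yields constant lightness in $O(n\log n)$ time.

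\paragraph{General graphs}
The algorithm of Halperin and Zwick~\cite{HZ96} finds, in linear time, a $(2k-1)$-spanner with $O(n'^{\,1+1/k})$ edges of an unweighted $n'$-vertex graph. Run it on $\mg$. A path with at most $2k-1$ edges in $\mg$ lifts to a path of weight at most $(2k-1)(1+\eps)L+2k\beta\eps L$. Thus $t=2k-1$, $s(\beta)=2\beta+1$, $\chi=O(n^{1/k})$ and $\tau=O(1)$. We obtain a $(2k-1)(1+\eps)$-spanner of lightness $O(n^{1/k})$ in $O(m\alpha(m,n))$ time.

\paragraph{Minor-free graphs}
Return all of $\me$, so that $t=1$ and $s(\beta)=0$. Clusters are disjoint and connected, so $\mg$ is a minor of $G$. A simple $K_r$-minor-free graph has $O(r\sqrt{\log r})$ edges per vertex~\cite{Kos82,Tho84}. We obtain a $(1+\eps)$-spanner of lightness $O(r\sqrt{\log r})$ in $O(m\alpha(m,n))$ time. The factor $\alpha(m,n)$ is removed in~\cite[Section~5]{LS21} by a separate argument, which we do not revisit.

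\section{The Reduction: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section,
\[
\ell=\lceil1/\eps\rceil+6,\qquad\text{so that}\qquad 1/\eps+6\le\ell\le1/\eps+7\le2/\eps .
\]

\subsection{Skeletons}

\begin{definition}[Skeleton]\label{def:skeleton}
Let $H$ be a spanning subgraph of $G$ and let $\rho>0$. A \emph{$\rho$-skeleton} of $H$ is a tree $T$ together with a map $\pi$ from $V$ to the nodes of $T$, such that any $u,v\in V$ are joined in $H$ by a walk of weight at most
\[
\big(d_T(\pi(u),\pi(v))+4\big)\rho
\]
all of whose vertices are mapped into $T[\pi(u),\pi(v)]$. The \emph{cluster} of a node $x$ is $\pi^{-1}(x)$, which may be empty.
\end{definition}

The case $\pi(u)=\pi(v)$ says that every nonempty cluster induces a subgraph of $H$ of diameter at most $4\rho$. A skeleton remains a skeleton when edges are added to $H$.

We modify skeletons in two ways. A \emph{shortcut} between two nodes of $T$ is a new path joining them, with $\ell-1$ edges and $\ell-2$ new internal nodes. A \emph{coarsening} of $T$ is a tree $T'$ obtained by contracting edges of $T$, such that all nodes $x,y$ and their images $x',y'$ satisfy
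\begin{equation}\label{eq:coarse}
d_T(x,y)\le\ell\cdot d_{T'}(x',y')+4(\ell-1).
\end{equation}

\begin{lemma}\label{lem:ops}
Let $(T,\pi)$ be a $\rho$-skeleton of $H$.
\begin{enumerate}[noitemsep]
\item[(1)] Let $F$ be a set of edges of $H$, each of weight at most $(\ell-5)\rho$. Add to $T$ a shortcut between $\pi(a)$ and $\pi(b)$ for each $(a,b)\in F$. Then every spanning tree $T^*$ of the resulting graph, with the same map $\pi$, is a $\rho$-skeleton of $H$.
\item[(2)] Every coarsening of $T$, with the map induced by $\pi$, is an $\ell\rho$-skeleton of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u,v\in V$ and $P=T^*[\pi(u),\pi(v)]$. Both ends of $P$ are nodes of $T$. Hence $P$ consists of paths $P_0,\dots,P_h$ of $T$, possibly single nodes, separated by $h$ entire shortcuts. Replace each shortcut by its edge in $F$. To complete a walk from $u$ to $v$ we must fill $h+1$ gaps, where the $j$-th gap lies between two vertices mapped to the ends of $P_j$. Fill it with the walk given by Definition~\ref{def:skeleton}. The whole walk is mapped into $P$, and its weight is at most
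\[
\sum_{j=0}^h(|P_j|+4)\rho+h(\ell-5)\rho=\Big(\sum_{j=0}^h|P_j|+h(\ell-1)+4\Big)\rho=(|P|+4)\rho .
\]

(2) Use the same walks as for $T$. The path $T[x,y]$ is mapped onto $T'[x',y']$, and~\eqref{eq:coarse} gives $(d_T(x,y)+4)\rho\le(d_{T'}(x',y')+4)\ell\rho$.
\end{proof}

The next lemma is a statement about unweighted trees alone. We prove it in Section~\ref{sec:tree}.

\begin{lemma}[Tree lemma]\label{lem:tree}
Let $T$ be a tree and $A$ a set of its nodes. Suppose that each $x\in A$ is given a \emph{partner} node $p(x)$ with $d_T(x,p(x))\ge\ell$. In time $O(|T|+\ell|A|+\ell)$ one can find
\begin{itemize}[noitemsep]
\item a set $S\subseteq A$,
\item a spanning tree $T^*$ of the graph formed by $T$ and a shortcut from $x$ to $p(x)$ for each $x\in S$, and
\item a coarsening $T'$ of $T^*$,
\end{itemize}
such that
\[
\ell\,|T'|\le|T|-\frac{|A|}{18\ell}.
\]
\end{lemma}

\subsection{The Construction}

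Let $q=\lceil\log_{1+\eps}\ell\rceil=O(\eps^{-1}\log(1/\eps))$. Define
\[
L_i=(1+\eps)^i\,\frac Wm\quad(0\le i<q),\qquad L_{i+q}=\ell L_i\quad(i\ge0),\qquad \rho_i=\eps L_i .
\]
By the choice of $q$, we have $L_i<L_{i+1}\le(1+\eps)L_i$ for all $i$. Let $E_i$ be the set of edges with weight in $[L_i,L_{i+1})$. Then
\begin{equation}\label{eq:weight}
w(e)<(1/\eps+1)\rho_i\le(\ell-5)\rho_i\qquad\text{for all }e\in E_i .
\end{equation}
Let $I$ be the largest index with $L_I\le W$. Level $i$ of the construction handles $E_i$. It uses a skeleton $(T_i,\pi_i)$ and produces the skeleton for level $i+q$.

\begin{tcolorbox}
\textbf{Initialization.} Let $H$ consist of $\mst$ and all edges of weight less than $L_0$. For $0\le i<q$, obtain $T_i$ from $\mst$ by subdividing each edge $e$ into $\lceil w(e)/\rho_i\rceil$ edges, and let $\pi_i$ map each vertex to itself.

\medskip
\textbf{For $i=0,1,\dots,I$:}
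\begin{itemize}
\item \textbf{(Step 1)} Call $(u,v)\in E_i$ \emph{long} if $d_{T_i}(\pi_i(u),\pi_i(v))\ge\ell$. For each pair of clusters joined by long edges, put a lightest such edge in $\me_i$. Let $A_i$ be the set of nodes whose clusters are incident to $\me_i$.
\item \textbf{(Step 2)} If $\me_i\neq\emptyset$, run the $\ssa$ on $\mg_i=(A_i,\me_i)$ and add its output to $H$.
\item \textbf{(Step 3)} For each $x\in A_i$, choose an edge $e_x$ of $\mg_i$ at $x$, and let $p(x)$ be its other end. Apply Lemma~\ref{lem:tree} to $T_i$ and $A_i$. Add $e_x$ to $H$ for every $x\in S$. Set $T_{i+q}=T'$, and let $\pi_{i+q}$ be the map induced by $\pi_i$.
\end{itemize}
\textbf{Return} $H$.
\end{tcolorbox}

\subsection{Analysis}

Theorem~\ref{thm:main} follows from the three claims below. Let $\gamma=s(4)+10$.

\begin{claim}[Stretch]\label{clm:stretch}
Every call to the $\ssa$ is valid, and the output has stretch at most $t(1+\gamma\eps)$.
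\end{claim}

\begin{proof}
First, $T_i$ is a $\rho_i$-skeleton of $H$ from the moment it is created. For $i<q$, the paths of $\mst$ serve as the required walks. The passage from $T_i$ to $T_{i+q}$ is covered by~\eqref{eq:weight} and the two parts of Lemma~\ref{lem:ops}, since $\rho_{i+q}=\ell\rho_i$.

We show by induction that, when level $i$ starts, $d_H(u,v)\le t(1+\gamma\eps)w(u,v)$ for every edge $(u,v)$ of weight less than $L_i$. For $i=0$, these edges belong to $H$. Assume the statement for $i$. The clusters of $T_i$ are disjoint, and those in $A_i$ induce subgraphs of diameter at most $4\eps L_i$. So $\mg_i$ is an $(L_i,\eps,4)$-cluster graph with respect to the current $H$, and the call in Step~2 is valid.

Let $(u,v)\in E_i$. If it is not long, the skeleton gives
\[
d_H(u,v)\le(\ell+3)\rho_i\le(1+10\eps)L_i\le(1+10\eps)w(u,v).
\]
If it is long, $\me_i$ contains an edge $(u',v')$ between the same two clusters with $w(u',v')\le w(u,v)$. After Step~2,
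\[
d_H(u,v)\le8\eps L_i+t(1+s(4)\eps)w(u',v')\le t\big(1+(s(4)+8)\eps\big)w(u,v).
\]
This completes the induction. Finally, an edge of weight at least $L_{I+1}>W$ is heavier than the $\mst$ path between its ends.
\end{proof}

Define the \emph{potential} $\Phi_i=\rho_i|T_i|$. For $i<q$ we have $m\rho_i\le\eps\ell W\le2W$ and $|T_i|\le W/\rho_i+m$. Together with Lemma~\ref{lem:tree}, this gives
\begin{equation}\label{eq:potential}
\Phi_i\le3W\quad(0\le i<q),\qquad\qquad \Phi_i-\Phi_{i+q}\ge\frac{\rho_i|A_i|}{18\ell}\quad(0\le i\le I).
\end{equation}

\begin{claim}[Lightness]\label{clm:light}
$w(H)=O((\chi+1)\eps^{-3}\log(1/\eps))\cdot W$.
\end{claim}

\begin{proof}
Initially $w(H)\le W+mL_0=2W$. Level $i$ adds at most $\chi|A_i|$ edges in Step~2 and at most $|A_i|$ edges in Step~3, each of weight at most $\ell\rho_i$. By~\eqref{eq:potential}, their total weight is at most $18(\chi+1)\ell^2(\Phi_i-\Phi_{i+q})$. The sum over $i$ telescopes, so
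\[
w(H)\le2W+18(\chi+1)\ell^2\sum_{i<q}\Phi_i\le\big(2+54(\chi+1)\ell^2q\big)W. \qedhere
\]
\end{proof}

\begin{claim}[Running time]\label{clm:time}
The construction takes time $O(m(\tau(m,n)+q\,\alpha(m,n)+\eps^{-2}))$.
\end{claim}

\begin{proof}
\emph{Weight classes.} After computing $\mst$, cut $[0,L_{I+1})$ into $O(m/\eps)$ intervals of length $\rho_0$, and tabulate the class of the left end of each. Since $L_{i+2}\ge(1+\eps)L_i\ge L_i+\rho_0$, an interval meets $O(1)$ classes. So the class of an edge $e$ is found in constant time from $\lfloor w(e)/\rho_0\rfloor$.

\emph{The maps $\pi_i$.} From level $i$ to level $i+q$, clusters only merge. We keep one \textsc{Union-Find} structure on $V$ for each residue of $i$ modulo $q$. A node with a nonempty cluster points to the root vertex of that cluster, which points back to the node. This vertex is also the representative given to the $\ssa$. Each structure undergoes at most $n-1$ unions and $2m$ finds, so all of them together cost $O(qm\alpha(m,n))$.

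\emph{The $\ssa$.} The clusters in $A_i$ are nonempty and disjoint, so $|A_i|\le n$. Also $|A_i|\le2|\me_i|\le2|E_i|$. Hence all calls together cost $O(m\tau(m,n))$.

\emph{The remaining work.} Root $T_i$ and compute depths. To test whether an edge is long, move the deeper of its two nodes to its parent, and repeat until the nodes meet or $\ell$ moves have been made. To group parallel edges, radix sort them by their pairs of nodes. Including Lemma~\ref{lem:tree} and the pointer updates, level $i$ costs $O(|T_i|+\ell+\ell|E_i|)$. The terms $\ell|E_i|$ sum to $O(m/\eps)$. By~\eqref{eq:potential}, every tree satisfies $|T_i|\le3W/\rho_i$, and for $i\le I$ we have $\ell\le2/\eps\le2W/\rho_i$. So the other terms, and the cost of building the first $q$ trees, are bounded by a constant times
\[
\sum_{i\ge0}\frac W{\rho_i}=\frac m\eps\sum_{j=0}^{q-1}(1+\eps)^{-j}\sum_{h\ge0}\ell^{-h}=O(m\eps^{-2}). \qedhere
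\]
\end{proof}

\section{Shrinking a Tree: Proof of Lemma~\ref{lem:tree}}\label{sec:tree}

We use only that $\ell\ge4$. A \emph{tail} of a tree is a path that starts at a leaf and whose internal nodes have degree~$2$. Steps~1 and~2 below find $S$, $T^*$ and a family of edge-disjoint tails of $T^*$, each with at most $\ell-1$ edges, whose contraction leaves a tree $T^\circ$ with
\begin{equation}\label{eq:gain}
|T^\circ|\le|T|-\frac{|A|}{18\ell}.
\end{equation}
Step~3 then turns $T^\circ$ into $T'$. If $A=\emptyset$, take $S=\emptyset$ and $T^\circ=T^*=T$, and go to Step~3. Otherwise $|T|\ge\ell$.

\paragraph{Step 1: Finding many leaves or many separated paths}
Let $\lambda$ be the number of leaves of $T$, and let $B(x)$ be the set of nodes within distance $\ell$ of $x$. Call $x\in A$ \emph{plain} if all nodes of $B(x)$ have degree~$2$ in $T$. In that case $B(x)$ consists of two paths of $\ell$ edges leaving $x$, which we call the \emph{arms} of $x$.

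\begin{claim}\label{clm:select}
In time $O(|T|+\ell|A|)$ one can find a set $R$ of plain nodes such that
\begin{enumerate}[noitemsep]
\item[(1)] $B(y)$ is disjoint from $B(x)\cup\{p(x)\}$ for all distinct $x,y\in R$, and
\item[(2)] $\max\{\lambda,|R|\}\ge|A|/(18\ell)$.
\end{enumerate}
\end{claim}

\begin{proof}
In a tree, $\sum_{\deg z\ge3}(\deg z-2)=\lambda-2$. Hence the degrees other than $2$ sum to at most $\lambda+3(\lambda-2)\le4\lambda$. A node of $A$ that is not plain is reached from a nearest node of degree other than~$2$ by choosing an edge at that node and walking between $0$ and $\ell$ steps, with no further choice. So at most $4\lambda(\ell+1)\le5\ell\lambda$ nodes of $A$ are not plain.

For distinct plain nodes $x$ and $y$, draw an arc from $x$ to $y$ if $B(y)$ meets $B(x)\cup\{p(x)\}$. In that case $y$ is joined, by a path all of whose nodes have degree~$2$, to $x$ in at most $2\ell$ steps or to $p(x)$ in at most $\ell$ steps. So every out-degree is at most $4\ell+(2\ell+1)=6\ell+1$. Ignoring directions, every nonempty subgraph therefore has a node with at most $12\ell+2$ neighbors. Repeatedly put such a node in $R$ and delete it along with its neighbors. No arc joins two nodes of $R$, which is~(1). There are at most $(12\ell+3)|R|\le13\ell|R|$ plain nodes. Thus $|A|\le5\ell\lambda+13\ell|R|$, which gives~(2).

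Testing whether $x$ is plain and listing its arcs takes $O(\ell)$ time, by walking from $x$ and from $p(x)$. With a queue of low-degree nodes, the selection of $R$ is linear in the number of nodes and arcs.
\end{proof}

\paragraph{Step 2: Saving edges}
If $\lambda\ge|R|$, take $S=\emptyset$ and $T^*=T$, and let the tails be the $\lambda$ edges at the leaves. Then $|T^\circ|=|T|-\lambda$, and~\eqref{eq:gain} holds.

Otherwise take $S=R$. Delete from $T$ the two edges at every $x\in S$, so that these nodes become isolated. Then add the shortcut from $x$ to $p(x)$ for every $x\in S$. By Claim~\ref{clm:select}(1), none of these partners belongs to $S$. So each shortcut hangs a path on the forest, and no cycle is formed. Restoring all deleted edges would make the graph connected, so we can restore some of them to obtain a spanning tree $T^*$. Each shortcut has $\ell-2$ new nodes and $\ell-1$ edges. Hence $|T^*|=|T|+(\ell-2)|S|$, and exactly $|S|$ deleted edges are not restored.

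Let $(x,z_1)$ be an unrestored edge, with $x\in S$, and let $x,z_1,\dots,z_\ell$ be its arm. No edge $(z_j,z_{j+1})$ was deleted, because $x$ is the only node of $S$ in $B(x)$. No shortcut ends at any of $z_1,\dots,z_{\ell-1}$: for the shortcut of $x$ this is because $d_T(x,p(x))\ge\ell$, and for the others it follows from Claim~\ref{clm:select}(1). So $z_1,\dots,z_\ell$ is a tail of $T^*$ with $\ell-1$ edges. These $|S|$ tails lie in different arms and are therefore edge-disjoint. Contracting them leaves
\[
|T^\circ|=|T|+(\ell-2)|S|-(\ell-1)|S|=|T|-|S|
\]
edges, and~\eqref{eq:gain} holds again.

\paragraph{Step 3: Changing the scale}
Root $T^\circ$ anywhere, and divide its edges into $\ell$ classes according to the depth of the lower endpoint modulo $\ell$. Keep a smallest class, possibly empty, and contract all other edges. The resulting tree $T'$ has $\ell|T'|\le|T^\circ|$, which by~\eqref{eq:gain} is the required bound.

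It remains to check that $T'$ is a coarsening of $T^*$. Consider a path $P$ in $T^*$, with images $P^\circ$ in $T^\circ$ and $P'$ in $T'$. If $P$ uses an edge of a tail, then the first or the last edge of $P$ lies in that tail. So $P$ uses at most two of our tails, and $|P|\le|P^\circ|+2(\ell-1)$. Next, split $P^\circ$ at its highest node into two descending paths. On a descending path, any $\ell$ consecutive edges include a kept edge, so a descending path with $j$ kept edges has at most $\ell j+\ell-1$ edges. Thus $|P^\circ|\le\ell|P'|+2(\ell-1)$. Altogether $|P|\le\ell|P'|+4(\ell-1)$, which is~\eqref{eq:coarse}.

Steps~2 and~3 amount to a constant number of traversals of a graph of size $O(|T|+\ell|A|+1)$, together with $\ell$ counters. This proves Lemma~\ref{lem:tree}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
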